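\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Theta series and the minimum of unimodular lattices]{Theta series and the linear programming bound for unimodular lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a unimodular lattice of large rank $n$ has minimum less than $0.0833089\,n$, which improves the asymptotic bound of Rains. We also determine the exact asymptotic value of the linear programming bound for even unimodular lattices. It is given by an obstacle problem on the modular curve and lies between $0.0833087\,n$ and $0.0833089\,n$.
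\end{abstract}

\maketitle

\section*{Introduction}

Let $L$ be a positive definite unimodular lattice of rank $n$ and let $\mu(L)$ be the least norm $v\cdot v$ of a non-zero vector of $L$. Suppose for the moment that $L$ is even. Its theta series is then a modular form of weight $k=n/2$ for $\SL_2(\ZZ)$ of the shape
\begin{equation}\label{eq:gap}
 f=1+\sum_{j\ge m}a(j)q^j,\qquad a(j)\ge0,
\end{equation}
with $m=\mu(L)/2$. For $k$ divisible by $4$, let $m(k)$ be the largest $m$ for which a modular form of weight $k$ satisfies \eqref{eq:gap}. The inequality $\mu(L)\le 2m(n/2)$ is the linear programming bound.

Siegel \cite{Si} showed that $m(k)\le\lfloor k/12\rfloor+1$, so that $\mu(L)\le2\lfloor n/24\rfloor+2$. Mallows, Odlyzko and Sloane \cite{MOS} used the signs of the coefficients to show that $k/12-m(k)$ tends to infinity. Rains and Sloane \cite{RS} extended Siegel's bound to odd lattices of rank $n\ne23$ by means of the shadow introduced in \cite{CS}. In the other direction, the Conway--Thompson theorem \cite[Chapter~II]{MH} gives lattices with $\mu(L)\ge(1/2\pi e-o(1))n$.

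After the work of Krasikov and Litsyn \cite{KL} on self-dual codes, Rains \cite{Ra} lowered the constant $1/12$. He proved
\[
 \mu(L)\le(0.0833210\ldots+o(1))\,n,
\]
and to our knowledge this is the best constant obtained so far. He also showed that the bound can be reduced by an amount which grows faster than $\sqrt n$. This leaves two questions: whether the constant itself can be reduced, and what the asymptotic value of the linear programming bound is. We answer both.

\begin{thm}[Theorem~\ref{thm:lattice}]\label{thm:A}
Every unimodular lattice $L$, even or odd, of sufficiently large rank $n$ satisfies $\mu(L)<0.0833089\,n$.
\end{thm}

To state the second answer, write $\tau=x+iy$ for a point of the upper half plane $\HH$. Let $V$ be the largest subharmonic function on $\HH$ such that
\begin{equation}\label{eq:class}
 V(\tau)\le-\log y,\qquad V\Bigl(\frac{a\tau+b}{c\tau+d}\Bigr)=V(\tau)+\log|c\tau+d|
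\end{equation}
for all $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\ZZ)$. Let $y_*$ be the least $y\ge1$ with $V(iy)=-\log y$, and put $\alpha_*=1/(2\pi y_*)$.

\begin{thm}[Theorem~\ref{thm:contact} and Corollary~\ref{cor:limit}]\label{thm:B}
We have
\[
 \lim_{k\to\infty}\frac{m(k)}{k}=\alpha_*,\qquad 0.0833087<\alpha_*<0.0833089.
\]
The limit is unchanged if the $a(j)$ in \eqref{eq:gap} are required to be even integers.
\end{thm}

Numerically the gain is small: the saving over $1/12$ goes from about $1.2\cdot10^{-5}$ to about $2.4\cdot10^{-5}$. Theorem~\ref{thm:B} shows that the modularity, positivity and integrality of the theta series cannot give a constant below $\alpha_*$. We do not determine the true growth rate of the largest minimum.

The proof compares $f$ with the Eisenstein series $E_k$. For a cusp form $g$ of weight $k$ with $|g|\le y^{-k}$, the function $k^{-1}\log|g|$ satisfies \eqref{eq:class}. Hence $y^kg(iy)$ is exponentially small for $1\le y<y_*$. Positivity allows us to apply this to a multiple of $f-E_k$, and we find that $f(iy)-1$ is asymptotic to $y^{-k}$ in this range. A gap longer than $\alpha_*k$ would force faster decay. Conversely, $V=-\log y$ on the whole half plane $y\ge y_*$, and this lets us prescribe almost $\alpha_*k$ coefficients of a cusp form while keeping the others small.

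The use of envelopes to bound holomorphic functions, and of H\"ormander's theorem to show that the bounds are attained, is standard in weighted potential theory; see \cite{ST,Be}. For odd lattices we also use that the short vectors of the shadow contribute with a fixed sign to a contour integral. This idea comes from \cite{RS}, and saddle point estimates for such integrals are used in \cite{MOS,Ra}. The analogue of our second question for general sphere packings was posed in \cite{AC}. As far as we recall, harmonic majorants have recently been applied to it as well; we use no result about it.

Section~\ref{sec:notation} fixes notation. In Section~\ref{sec:envelope} we study $V$ and locate $y_*$. Sections~\ref{sec:upper} and~\ref{sec:lower} contain the upper and lower bounds for $m(k)$. Lattices and their shadows are treated in Section~\ref{sec:lattices}.

\section{Notation}\label{sec:notation}

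For $\tau=x+iy\in\HH$ we put
\[
 q=e^{2\pi i\tau},\qquad \xi=2\pi x,\qquad s=2\pi y,\qquad r=s-12 .
\]
Let $\cF$ be the standard closed fundamental domain of $\SL_2(\ZZ)$. On each orbit, $y$ is largest in $\cF$. Let $\eta$ be the Dedekind function, $\Delta=\eta^{24}$, and
\[
 J=E_4^3/\Delta-744=q^{-1}+\sum_{l\ge1}J_lq^l .
\]
We have $0<J_l\le e^{4\pi\sqrt l}$ by \cite{BP}. Summing this bound gives
\begin{equation}\label{eq:J}
 \sum_{l\ge1}l^2J_le^{-11l}<5,\qquad \sum_{l\ge1}l^2J_le^{-\pi(l-1)}<10^9 .
\end{equation}
The function $J$ is injective on $\{y>1\}/\ZZ$. For $a>2\pi$ we write $K(a)=J(\cF\cap\{s\le a\})$. This is the compact subset of $\CC$ bounded by the image of the line $s=a$.

Once a weight $k$ is fixed, we set $\|\phi\|=\sup_{\HH}y^k|\phi|$ for any function $\phi$ on $\HH$. If $\phi$ is a cusp form of weight $k$, then $y^{k/2}|\phi|$ is invariant, so the supremum may be taken over $\cF$. We put $\lambda(z)=ze^{1-z}$. This function increases on $(0,1]$ and decreases on $[1,\infty)$, and $\lambda(1)=1$.

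In Sections~\ref{sec:upper} and~\ref{sec:lower} the weight $k\ge8$ is divisible by $4$, and
\[
 E_k=1+\sum_{\substack{c\ge1\\(c,d)=1}}(c\tau+d)^{-k}=1+\sum_{j\ge1}e_k(j)q^j,\qquad e_k(j)=\frac{(2\pi)^k\sigma_{k-1}(j)}{\Gamma(k)\zeta(k)} .
\]
We will use the elementary bounds
\begin{equation}\label{eq:ek}
 \frac12\le\frac{e_k(j)\Gamma(k)}{(2\pi)^kj^{k-1}}\le2,\qquad 1\le\frac{(k/e)^k}{\Gamma(k)}\le\sqrt k .
\end{equation}
The letter $C$ and the constants implied by $O(\cdot)$ are independent of $k$, $j$ and $L$.

\section{A Subharmonic Envelope}\label{sec:envelope}

We begin with a family of harmonic functions which approximate $V$. Put
\[
 \eps=2e^{-12}=1.228842\ldots\cdot10^{-5},\qquad\varrho=4\cdot10^{-9},\qquad p_0=1-\log(6/\pi).
\]
For $0\le\beta\le1.3\cdot10^{-5}$, so that $\beta e^{-12}<8\cdot10^{-11}$, define
\[
 v_\beta=p_0+\tfrac1{12}\log|\Delta|+\beta e^{-12}\re J,\qquad G_\beta=-\log y-v_\beta .
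\]
The function $v_\beta$ is harmonic and obeys the transformation law in \eqref{eq:class}. From
\begin{equation}\label{eq:logDelta}
 \tfrac1{12}\log|\Delta|=-\frac s{12}-2\sum_{l\ge1}\sigma_{-1}(l)e^{-ls}\cos l\xi
\end{equation}
we get
\begin{equation}\label{eq:G}
 G_\beta(s,\xi)=p(s)+(\eps e^{-r}-\beta e^{r})\cos\xi+R_\beta(s,\xi),
\end{equation}
where $p(s)=s/12-1-\log(s/12)$ and
\[
 R_\beta=2\sum_{l\ge2}\sigma_{-1}(l)e^{-ls}\cos l\xi-\beta e^{-12}\sum_{l\ge1}J_le^{-ls}\cos l\xi .
\]
Note that $p'(s)=1/12-1/s$. Moreover $p(s)\ge r^2/288$ for $s\le12$, and $0\le p(s)\le r^2/288$ for $s\ge12$.

\begin{lem}\label{lem:est}
\begin{enumerate}
\item For $s\ge11$ we have $|R_\beta|\le\varrho$, $|\partial_sR_\beta|\le\varrho$ and $|R_\beta(s,\xi)-R_\beta(s,0)|\le\varrho(1-\cos\xi)$.
\item On $\cF$ we have $G_\beta>0.002$ for $s\le11$, $G_\beta\ge-4\cdot10^{-5}$ for $11\le s\le13$, and $G_\beta>0.003$ for $s=13$. Also $G_0>0$ for $s\ge13$.
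\end{enumerate}
\end{lem}

\begin{proof}
We have $2\sum_{l\ge2}l^2\sigma_{-1}(l)e^{-11l}<3.4\cdot10^{-9}$. By \eqref{eq:J}, the corresponding sum for the second series in $R_\beta$ is less than $4\cdot10^{-10}$. Since $1-\cos l\xi\le l^2(1-\cos\xi)$, this proves (1).

For $\pi\sqrt3\le s\le11$, \eqref{eq:J} and \eqref{eq:logDelta} give
\[
 G_\beta\ge r^2/288-2.2e^{-s}-5\cdot10^{-6}.
\]
Considering $s\le8$ and $s\ge8$ separately, we see that this exceeds $0.002$. The other claims follow from \eqref{eq:G}, part (1) and $p(13)>0.0032$.
\end{proof}

\begin{lem}\label{lem:beta}
Let $\beta=1.218\cdot10^{-5}$ and $s_1=1/0.0833089=12.0035\ldots$.
\begin{enumerate}
\item There is $\kappa>0$ such that $v_\beta(x+iy)-v_\beta(iy)\ge\kappa(1-\cos\xi)$ for $\pi\le s\le12.004$.
\item The derivative $\partial_sG_\beta(s,0)$ is negative at $s=s_1$ and positive at $s=12.004$.
\end{enumerate}
\end{lem}

\begin{proof}
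For $\pi\le s\le11$, \eqref{eq:J} and \eqref{eq:logDelta} show that the difference in (1) is at least
\[
 e^{-s}\bigl(2-8\cdot10^{-11}(e^{22}+10^9)\bigr)(1-\cos\xi)\ge e^{-s}(1-\cos\xi).
\]
For $11\le s\le12.004$ it equals $G_\beta(s,0)-G_\beta(s,\xi)$, which is at least $(\eps e^{-r}-\beta e^r-\varrho)(1-\cos\xi)$. In this range $\eps e^{-r}-\beta e^r>10^{-8}$. This proves (1).

Up to an error of at most $\varrho$, the derivative in (2) is $p'(s)-\eps e^{-r}-\beta e^r$. For $0\le r\le0.004$ the sum $\eps e^{-r}+\beta e^r$ lies between $2.446\cdot10^{-5}$ and $2.447\cdot10^{-5}$. On the other hand $p'(s_1)<2.444\cdot10^{-5}$ and $p'(12.004)>2.7\cdot10^{-5}$.
\end{proof}

Now define $Q$ on $\CC$ by $Q(J(\tau))=G_0(\tau)$ for $\tau\in\cF$. As $G_0+\frac12\log y$ is invariant, $Q(z)$ is the minimum of $G_0$ on $J^{-1}(z)$. The subharmonic functions satisfying \eqref{eq:class} are therefore the functions $v_0+w\circ J$ with $w$ subharmonic on $\CC$ and $w\le Q$.

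The function $Q$ is continuous, and at infinity it equals $\frac1{12}\log|z|-\log\log|z|+\mathrm{const}+o(1)$. So it is bounded below and uniformly continuous. Let $W$ be the supremum of its subharmonic minorants. Translating the minorants shows that $W$ has the same modulus of continuity as $Q$, and hence $W$ is subharmonic. By Poisson modification, $W$ is harmonic on $\{W<Q\}$. Thus $V$ exists and equals $v_0+W\circ J$. We put
\[
 u=-\log y-V\ge0 .
\]
This function is continuous, even in $x$ and of period $1$. For $y\ge1$ it equals $(Q-W)\circ J$.

\begin{thm}\label{thm:contact}
There is $y_*>1$ such that $u(iy)>0$ for $1\le y<y_*$ and $u(x+iy)=0$ for all $x$ and all $y\ge y_*$. The number $\alpha_*=1/(2\pi y_*)$ satisfies $0.0833087<\alpha_*<0.0833089$.
\end{thm}

\begin{proof}
\emph{Step 1: a zero of $u$ on the imaginary axis.} Take $\beta=\eps+2\cdot10^{-8}$ and let $b$ be the minimum of $G_\beta$ on $\cF\cap\{s\le13\}$. Evaluating \eqref{eq:G} at $r=288\eps$, $\xi=0$ gives
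\[
 b\le-288\eps^2-2\cdot10^{-8}+\varrho<-5.9\cdot10^{-8}.
\]
For $-1\le r\le0$ we have $-2\cdot10^{-8}\le\eps e^{-r}-\beta e^r\le2\eps|r|+\eps r^2$, and so
\[
 G_\beta\ge-\max\Bigl(2\cdot10^{-8},\frac{\eps^2}{1/288-\eps}\Bigr)-\varrho>-4.8\cdot10^{-8}.
\]
For $0\le r\le1$ we have $\beta e^r-\eps e^{-r}>\varrho$, so $G_\beta(s,\xi)\ge G_\beta(s,0)$. Together with Lemma~\ref{lem:est}(2), this shows that $b$ is attained at a point $(s_2,0)$ with $12<s_2<13$.

At this point $\partial_sG_\beta=0$. Hence, with $r=s_2-12$,
\[
 r/156\le p'(s_2)\le2\beta\cosh r+\varrho .
\]
This gives first $r<0.0061$ and then $p'(s_2)<2.463\cdot10^{-5}$. Thus $1/s_2>0.0833087$.

Put $w_0(z)=b+\beta e^{-12}\re z$. On $K(13)$ the difference $Q-w_0$ corresponds to $G_\beta-b\ge0$. It is less than $10^{-3}$ for $s=12$ and greater than $10^{-3}$ for $s=13$. Define
\[
 w=\begin{cases}w_0&\text{on }K(12),\\ \max(w_0,Q-10^{-3})&\text{on }K(13)\setminus K(12),\\ Q-10^{-3}&\text{elsewhere.}\end{cases}
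\]
Since $Q$ is subharmonic on the image of $\{y>1\}$, the function $w$ is a subharmonic minorant of $Q$. It follows that $u$ vanishes at $(s_2,0)$ and that $u$ is bounded for $y\ge1$.

\emph{Step 2: $V(x+i)$ increases for $0\le x\le\frac12$.} On $K(12)$ the function $W$ lies between $\min Q$ and the maximum of $Q$ on the boundary. So $|W|\le4\cdot10^{-5}$ there. By Lemma~\ref{lem:est}(2) we have $W<Q$ on $K(11)$. Every point of the strip $\frac23\le y\le\frac43$ is equivalent to a point of $\cF$ with $y\le\frac32$. Hence $W\circ J$ is harmonic on the strip. Write it as $\sum_{l\ge0}w_l(y)\cos l\xi$. For $l\ge1$,
\[
 |w_l(1)|=\frac{|w_l(2/3)+w_l(4/3)|}{2\cosh(2\pi l/3)}\le\frac{8\cdot10^{-5}}{\cosh(2\pi l/3)},
\]
so that $\sum_{l\ge1} l^2|w_l(1)|<4\cdot10^{-5}$. Also $2\sum_{l\ge2}l^2\sigma_{-1}(l)e^{-2\pi l}<5\cdot10^{-5}$. Using \eqref{eq:logDelta} and $|\sin l\xi|\le l\sin\xi$, we obtain for $0\le\xi\le\pi$
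\[
 \partial_\xi V(x+i)\ge(2e^{-2\pi}-9\cdot10^{-5})\sin\xi\ge0 .
\]

\emph{Step 3: $u(x+iy)\le u(iy)$ for $y\ge1$.} We use a reflection argument. Fix $0<a<\frac12$. On the half strip $a\le x\le a+\frac12$, $y\ge1$, consider
\[
 h(\tau)=u(\tau)-u(2a-\bar\tau)=V(2a-\bar\tau)-V(\tau).
\]
It is bounded by Step~1 and vanishes on the vertical sides. On the bottom side $h\le0$ by Step~2, because $\cos2\pi(2a-x)\ge\cos2\pi x$ there. If $h(\tau)>0$ then $u(\tau)>0$, so near $\tau$ the function $V$ is harmonic and $h$ is subharmonic. Thus $\max(h,0)$ is a bounded subharmonic function on the half strip which vanishes on its boundary. By the Phragm\'en--Lindel\"of principle it is zero. Taking $x=2a$ proves the claim.

\emph{Step 4: the set where $u$ vanishes.} Let $y_*$ be the least $y\ge1$ with $u(iy)=0$, and put $s_*=2\pi y_*$. By Steps~1 and~2 we have $11<s_*\le s_2$, and in particular $\alpha_*>0.0833087$. By Step~3, $W=Q$ on the boundary of $K(s_*)$. Consider the continuous function which equals $W$ on $K(s_*)$ and $Q$ outside. It is subharmonic off the boundary curve. It is at least $W$ and equals $W$ on the curve, so it satisfies the sub-mean value inequality there too. By maximality it is $W$. Hence $u=0$ for $y\ge y_*$.

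\emph{Step 5: the upper bound for $\alpha_*$.} Take $\beta$ and $s_1$ as in Lemma~\ref{lem:beta} and suppose that $s_*\le s_1$. The subharmonic function $H(z)=W(z)-\beta e^{-12}\re z$ then satisfies $H\circ J=G_\beta$ for $s\ge s_1$. Let $z_1$ be the image of $(s_1,0)$. Lemma~\ref{lem:beta}(1) and the maximum principle give $H\le H(z_1)$ on $K(s_1)$. By Lemma~\ref{lem:beta}(2), $H<H(z_1)$ at the points near $z_1$ outside $K(s_1)$. This contradicts the sub-mean value inequality at $z_1$. So $\alpha_*<1/s_1$.
\end{proof}

\begin{rmk}
Step~5 can be run with $\beta=0$. It then gives the bound $1/s$ with $\partial_sG_0(s,0)=0$, which is the constant $0.0833210\ldots$ of Rains.
\end{rmk}

\section{Modular Forms with Non-negative Coefficients}\label{sec:upper}

If $g\neq0$ is a cusp form of weight $k$, then $k^{-1}\log(|g|/\|g\|)$ is subharmonic and satisfies \eqref{eq:class}. Therefore
\begin{equation}\label{eq:BW}
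 y^k|g(\tau)|\le e^{-ku(\tau)}\|g\| .
\end{equation}
To apply this to $f-E_k$ we need two facts about $E_k$.

\begin{lem}\label{lem:Eis}
We have $\|E_k-1\|\le4\sqrt k$. As $k\to\infty$, the function $y^k(E_k(iy)-1)$ tends to $1$ uniformly for $1\le y\le2$.
\end{lem}

\begin{proof}
By \eqref{eq:ek} we have $y^k|E_k-1|\le2\sum_{j\ge1}s(sj)^{k-1}e^{-sj}/\Gamma(k)$. The summand is a unimodal function of $j>0$ with integral $1$, and it is at most $\sqrt k$ for $j\ge1$. So the sum is at most $1+\sqrt k$. For the second claim use the sum over $(c,d)$. The pair $(1,0)$ contributes $1$, and the other pairs contribute at most $\sum(c^2+d^2/4)^{-k/2}$, which tends to $0$.
\end{proof}

\begin{thm}\label{thm:upper}
We have $\limsup m(k)/k\le\alpha_*$.
\end{thm}

\begin{proof}
Otherwise there are $1<y_0<y_1<y_*$ and, for infinitely many $k$, a form $f$ as in \eqref{eq:gap} with $m\ge k/(2\pi y_0)$. Put $\phi(y)=y^k(f(iy)-1)$. Termwise comparison gives
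\begin{equation}\label{eq:decay}
 \phi(y)\le\lambda(y/y_0)^k\phi(y_0)\qquad(y\ge y_0).
\end{equation}
Let $A$ be the maximum of $\phi$ on $[1,y_0]$. Then $\phi\le A$ on $[1,\infty)$. For $y\le1$ we have
\[
 \phi(y)\le y^kf(iy)=f(i/y)\le f(i)\le1+A .
\]
Since the coefficients are non-negative, $|f(\tau)-1|\le f(iy)-1$, and so $\|f-1\|\le1+A$. By Lemma~\ref{lem:Eis} the cusp form $f-E_k$ has norm at most $A+5\sqrt k$.

By Theorem~\ref{thm:contact} the minimum $\delta$ of $u(iy)$ on $[1,y_1]$ is positive. Now \eqref{eq:BW} and Lemma~\ref{lem:Eis} give
\[
 |\phi(y)-1|\le o(1)+e^{-\delta k}(A+5\sqrt k)\qquad(1\le y\le y_1).
\]
Taking the maximum over $[1,y_0]$ shows that $A$ is bounded. Hence $\phi(y_1)\to1$, which contradicts \eqref{eq:decay}.
\end{proof}

\section{Cusp Forms with Prescribed Coefficients}\label{sec:lower}

In this section we show that Theorem~\ref{thm:upper} is sharp. We use the following case of H\"ormander's theorem \cite[Theorem~4.4.2]{Ho}. If $\varphi$ is continuous and subharmonic on $\CC$ and $h$ is smooth with compact support, then there is a function $\omega$ with $\partial\omega/\partial\bar z=h$ and
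\[
 \int_\CC|\omega|^2e^{-\varphi}(1+|z|^2)^{-2}\le\int_\CC|h|^2e^{-\varphi}.
\]

\begin{prop}\label{prop:peak}
Let $0<\alpha<\alpha_*$. There is $\delta>0$ such that, for all large $k$ and all $1\le j\le\alpha k$, some cusp form $g_j$ of weight $k$ satisfies $\|g_j-e_k(j)q^j\|\le e^{-\delta k}$ and $\|g_j\|\le3\sqrt k$.
\end{prop}

\begin{proof}
Put $y_0=1/(2\pi\alpha)$ and fix $y_*<y_1<y_2<y_0$. Choose $\delta>0$ with $e^{-3\delta}>\max(1/y_2,\lambda(y_2/y_0))$. Let $\phi_j=e_k(j)q^j$. By \eqref{eq:ek} we have $y^k|\phi_j|\le2\sqrt k\,\lambda(2\pi jy/k)^k$. So for large $k$
\begin{equation}\label{eq:phij}
 \|\phi_j\|\le2\sqrt k,\qquad y^k|\phi_j|\le e^{-3\delta k}\quad\text{for }y\le y_2 .
\end{equation}

First we lower $W$ near infinity. Let $\widetilde W=W$ on $K(2\pi y_0)$, and let $\widetilde W\circ J=G_0+\log\lambda(y/y_0)$ for $y\ge y_0$. By Theorem~\ref{thm:contact}, on $y\ge y_*$ the function $v_0+\widetilde W\circ J$ is $-\log y$, continued beyond $y_0$ by its tangent line. This is convex in $y$, so $\widetilde W$ is subharmonic on $\CC$. It is also uniformly continuous and at most $Q$. Since $|J|=O(e^{2\pi y})$ on $\cF$, for large $k$ we have
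\begin{equation}\label{eq:growth}
 (1+|z|)^3e^{k(\widetilde W(z)-Q(z))}\le C\qquad(z\in\CC).
\end{equation}

Write $k=12\ell+4a$ with $0\le a\le2$, and put $B=e^{kp_0}\Delta^\ell E_4^a$. On $\cF$,
\begin{equation}\label{eq:B}
 y^k|B|=e^{-kQ(J)}|J+744|^{a/3}.
\end{equation}
Let $\chi(y)\in[0,1]$ be smooth, equal to $0$ for $y\le y_1$ and to $1$ for $y\ge y_2$. Define a smooth function $\psi$ on $\CC$ by $\psi\circ J=\chi\phi_j/B$ for $y\ge y_1$, and $\psi=0$ elsewhere. Then $h=\partial\psi/\partial\bar z$ is supported in the image of $y_1\le y\le y_2$, where $\widetilde W=Q$. By \eqref{eq:phij} and \eqref{eq:B} we have $|h|\le Ce^{-3\delta k}e^{k\widetilde W}$.

Let $\omega$ be given by H\"ormander's theorem with $\varphi=2k\widetilde W$. Then $\psi-\omega$ is entire. Fix a radius so small that $\widetilde W$ varies by at most $\delta$ on every disc $D_z$ with this radius and centre $z$. The Cauchy--Pompeiu formula gives
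\[
 |\omega(z)|\le C\Bigl(\int_{D_z}|\omega|^2\Bigr)^{1/2}+C\sup_{D_z}|h|\le Ce^{-2\delta k}(1+|z|)^2e^{k\widetilde W(z)} .
\]
Put $g_j=B\cdot(\psi-\omega)\circ J$. It is holomorphic on $\HH$ and modular of weight $k$. By \eqref{eq:phij}, \eqref{eq:growth} and \eqref{eq:B},
\[
 y^k|g_j-\phi_j|\le Ce^{-2\delta k}\quad\text{on }\cF+\ZZ .
\]
In particular $g_j$ is a cusp form and $\|g_j\|\le3\sqrt k$.

Finally let $\tau\notin\cF+\ZZ$, and let $\tau'\in\cF$ be equivalent to $\tau$, with imaginary part $y'$. Then $y\le\min(y',1/y')$ and
\[
 y^k|g_j(\tau)|=(y/y')^{k/2}\,y'^k|g_j(\tau')| .
\]
This is at most $Ce^{-2\delta k}$ if $y'\le y_2$, and at most $3\sqrt k\,y_2^{-k}$ otherwise. As \eqref{eq:phij} applies at $\tau$, the proposition follows.
\end{proof}

\begin{lem}\label{lem:coef}
Let $\phi=\sum_{j\ge1}b(j)q^j$ be holomorphic on $\HH$. Then $|b(j)|\le2j\,e_k(j)\|\phi\|$. If $\phi$ is a cusp form of weight $k$ and $j\ge k$, then $|b(j)|\le2k\,7^{-k/2}e_k(j)\|\phi\|$.
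\end{lem}

\begin{proof}
Cauchy's estimate on the line $y=k/(2\pi j)$ gives $|b(j)|\le(2\pi ej/k)^k\|\phi\|$, and $(2\pi ej/k)^k\le2j\,e_k(j)$ by \eqref{eq:ek}. A cusp form satisfies $y^{k/2}|\phi|\le(2/\sqrt3)^{k/2}\|\phi\|$ on $\cF$, and hence on $\HH$. Using the line $y=k/(4\pi j)$ we then gain the factor $(2k/\sqrt3\pi ej)^{k/2}\le(k/7j)^{k/2}$.
\end{proof}

\begin{thm}\label{thm:lower}
Let $1/16\le\alpha<\alpha_*$. For all large $k$ there is a modular form $f=1+\sum_{j>\alpha k}a(j)q^j$ of weight $k$ in which the $a(j)$ are positive even integers. Moreover $a(j)/e_k(j)\to1$ as $k\to\infty$, uniformly for $j>\alpha k$.
\end{thm}

\begin{proof}
Put $m=\lfloor\alpha k\rfloor$, and let $b_l(j)$ be the $j$-th coefficient of the form $g_l$ of Proposition~\ref{prop:peak}. By Lemma~\ref{lem:coef}, the matrix $(b_l(j)/e_k(j))_{j,l\le m}$ differs from the identity by at most $2ke^{-\delta k}$ in each entry. So there is a combination $g=\sum_{l\le m}x_lg_l$ with $|x_l|\le2$ whose $j$-th coefficient is $e_k(j)$ for all $j\le m$.

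For $j>m$ the $j$-th coefficient of $g$ is $o(e_k(j))$, uniformly in $j$. For $j\le k$ this follows from the first part of Lemma~\ref{lem:coef}, applied to $\sum x_l(g_l-e_k(l)q^l)$. For $j\ge k$ it follows from the second part and $\|g\|\le6m\sqrt k$. We may replace the coefficients of $g$ by their real parts. Then $f_0=E_k-g$ has all the required properties except integrality.

The forms $B_j=\Delta^jE_4^{k/4-3j}=q^j+\cdots$ with $0\le j\le k/12$ have integer coefficients and are a basis of the modular forms of weight $k$. Since $B_0\equiv1\pmod2$, we can subtract even multiples of $B_1,\dots,B_m$ from $B_0$ to get a form $f_1=1+O(q^{m+1})$ with $f_1\equiv1\pmod 2$. Write $f_0=f_1+\sum_{j>m}t_jB_j$, and let $f$ be obtained by replacing each $t_j$ by a nearest even integer.

On $\cF$ we have $|\Delta|\le1.12|q|$ and $|E_4|\le1+250|q|$. It follows that $y^{12}|\Delta|$ and $y^{16}|\Delta E_4|$ are less than $\frac12$. For $j>m$ we have $k/4-3j\le j$, so $B_j$ is a product of $j$ factors $\Delta$ or $\Delta E_4$, and $\|B_j\|\le2^{-j}$. Thus $\|f-f_0\|\le2^{-m}$. By Lemma~\ref{lem:coef}, the rounding changes the $j$-th coefficient by at most $2k\,2^{-m}e_k(j)$.
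\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} together give the following.

\begin{cor}\label{cor:limit}
We have $m(k)/k\to\alpha_*$. The same holds if the coefficients $a(j)$ in \eqref{eq:gap} are required to be even integers.
\end{cor}

\section{Application to Unimodular Lattices}\label{sec:lattices}

For even lattices, Theorem~\ref{thm:upper} gives $\mu(L)\le(\alpha_*+o(1))n$. To include odd lattices we work with the explicit function of Lemma~\ref{lem:beta} in place of $V$.

Let $L$ be unimodular of rank $n=2k$. Its shadow $S$ is the set of halves of its characteristic vectors. Put $\theta_X=\sum_{v\in X}q^{v\cdot v/2}$ for $X=L,S$, and let
\[
 \vt_3=\sum_{l\in\ZZ}q^{l^2/2},\quad\vt_2=\sum_{l\in\ZZ+\frac12}q^{l^2/2},\quad t_3=-(\vt_3/\eta)^{12},\quad t_2=(\vt_2/\eta)^{12}.
\]
By \cite{CS} and Jacobi's product formulas, there is a polynomial $P$ in $1/t$ such that
\begin{equation}\label{eq:shadow}
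 \theta_L=\vt_3^nP(t_3),\qquad\theta_S=\vt_2^nP(t_2).
\end{equation}

We recall some classical facts about $t_2$ and $t_3$. Let $\Gamma_\theta$ be the group generated by $\tau\mapsto\tau+2$ and $\tau\mapsto-1/\tau$. Then $t_3$ identifies $\Gamma_\theta\backslash\HH$ with $\CC^\times$, and
\[
 t_2(\tau)=t_3(1-1/\tau)=2^{12}q\prod_{l\ge1}(1+q^l)^{24}
\]
identifies $\Gamma_0(2)\backslash\HH$ with $\CC^\times$. For both functions $J=(t+16)^3/t-744$. In particular $t_3$ is injective on $\{y>1\}/2\ZZ$, and $t_2$ is injective on $\{y>\frac12\}/\ZZ$. The solutions of $t_2(\tau)=t_3(iy)$ have imaginary part $y/(c^2y^2+d^2)$ with $c,d$ odd. So $t_2$ omits all the values $t_3(iy)$ on the half plane above height $\frac12$.

The Eisenstein series is now given, for $k\ge3$, by the holomorphic function $P_E$ on $\CC^\times$ with
\[
 P_E(t_3(\tau))=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_\theta}\vt_3(\gamma\tau)^{-n},
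\]
where $\Gamma_\infty$ is the stabiliser of $\infty$. Put $E_L=\vt_3^nP_E(t_3)$ and $E_S=\vt_2^nP_E(t_2)$. The terms of $E_L-1$, and also those of $E_S$, have absolute values $|c\tau+d|^{-k}$ for distinct pairs $(c,d)$ with $c\ge1$. The term of $E_L$ with $(c,d)=(1,0)$ is $(\tau/i)^{-k}$. Hence, uniformly for $1\le y\le2$,
\begin{equation}\label{eq:EisOdd}
 y^k|E_L-1|\le C,\qquad y^k|E_S|\le C,\qquad y^k(E_L(iy)-1)\to1 .
\end{equation}

\begin{thm}\label{thm:lattice}
If $n$ is sufficiently large, then $\mu(L)<0.0833089\,n$ for every unimodular lattice $L$ of rank $n$.
\end{thm}

\begin{proof}
Suppose that there are counterexamples of arbitrarily large rank.

\emph{Step 1: the choice of heights.} Take $\beta$ and $s_1$ as in Lemma~\ref{lem:beta}. Write $v=v_\beta$ and $G=G_\beta$, and put $y^+=12.004/2\pi$ and $\varpi(y)=-\frac{d}{dy}v(iy)$. As $v$ is harmonic, Lemma~\ref{lem:beta}(1) gives $\varpi'>0$ on $[\frac12,y^+]$. So $\frac d{dy}G(iy)=\varpi(y)-1/y$ is strictly increasing there. By Lemma~\ref{lem:beta}(2) it vanishes at a point $y_1$ with $s_1/2\pi<y_1<y^+$, and $G(iy)$ is strictly decreasing on $[1,y_1]$. Differentiating $v(i/y)=v(iy)+\log y$ gives $\varpi(1/y_1)=0$. Note that $1/y_1>\frac12$.

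Since $\varpi(y^+)>1/y_1$, we can fix $y_0$ and $y_2$ with
\[
 s_1/2\pi<y_0<y_2<y_1,\qquad1/y_0<\varpi(y^+).
\]
All exponents of $q$ in $\theta_L-1$ are at least $k/(2\pi y_0)$. Write
\[
 \theta_S=\sum_{0\le j<k/(2\pi y_0)}b_jq^j+\theta_S^+,\qquad j\in\tfrac n8+\ZZ,\quad b_j\ge0,
\]
where $\theta_S^+$ contains the remaining terms. Below, $j$ always lies in the range of this finite sum. Let $A$ be the largest value of $y^k(\theta_L(iy)-1)$ and $y^k\theta_S^+(iy)$ on $[1,y_0]$. Both functions satisfy \eqref{eq:decay}, so they are at most $A$ for all $y\ge1$.

\emph{Step 2: a function on an annulus.} Write $n=12\nu+n_0$ with $0\le n_0<12$. Put $\Phi=\eta^n\exp(kp_0+k\beta e^{-12}J)$, so that $|\Phi|=e^{kv}$. Regarding $J$ as a function of $t$, define a holomorphic function on $\CC^\times$ by
\[
 Z(t)=t^\nu\bigl(P(t)-P_E(t)\bigr)\exp(-kp_0-k\beta e^{-12}J).
\]
Then
\begin{equation}\label{eq:Z}
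 Z(t_3)=(-1)^\nu\frac{\theta_L-E_L}{\Phi}\Bigl(\frac\eta{\vt_3}\Bigr)^{n_0},\qquad Z(t_2)=\frac{\theta_S-E_S}{\Phi}\Bigl(\frac\eta{\vt_2}\Bigr)^{n_0}.
\end{equation}
The function $q^j\Phi^{-1}(\eta/\vt_2)^{n_0}$ has period $1$, so for $y>\frac12$ it is a holomorphic function $Z_j$ of $t_2$.

Let $\gamma_3$ be the image under $t_3$ of the line at height $y_1$. For $y>\frac12$, let $\gamma_2(y)$ be the image under $t_2$ of the line at height $y$. These are Jordan curves around $0$, which we orient positively, and $\gamma_2(y_1)$ lies inside $\gamma_3$. Put $M=(A+1)e^{kG(iy_1)}$. From Lemma~\ref{lem:beta}(1), \eqref{eq:EisOdd} and the positivity of the coefficients we get
\begin{equation}\label{eq:boundary}
 Z=O(M)\ \text{ on }\gamma_3,\qquad Z=\sum_jb_jZ_j+O(M)\ \text{ on }\gamma_2(y_1).
\end{equation}

\emph{Step 3: the short vectors of the shadow.} For each $j$ there is a unique $y(j)\in[1/y_1,y^+)$ with $\varpi(y(j))=2\pi j/k$. These points stay in a fixed compact subinterval of $(\frac12,y^+)$. Put $M_j=\exp(-2\pi jy(j)-kv(iy(j)))$. On the line at height $y(j)$ we have $q^j\Phi^{-1}=M_je^{kh(x)}$, where $h$ is analytic in $x$ and $j/k$, and
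\[
 h(0)=h'(0)=0,\qquad h''(0)<0,\qquad\re h(x)\le-\kappa(1-\cos2\pi x).
\]
The function $(\eta/\vt_2)^{n_0}t_2'/(2\pi it_2)$ is positive on the imaginary axis. So Laplace's method gives, for large $k$ and uniformly in $j$,
\[
 \re\frac1{2\pi i}\int_{\gamma_2(y(j))}Z_j\frac{dt}t\ge\frac{M_j}{C\sqrt k}.
\]
The integral does not change if we move the contour to $\gamma_2(y_1)$. Also $Z\,dt/t$ has the same integral over $\gamma_3$ and over $\gamma_2(y_1)$. Since $b_j\ge0$, \eqref{eq:boundary} now yields
\begin{equation}\label{eq:short}
 \sum_jb_jM_j=O(\sqrt k\,M).
\end{equation}

\emph{Step 4: Cauchy's formula.} Let $1\le y\le y_2$ and let $t$ be $t_3(iy)$ or $t_2(iy)$. Then $t$ lies in a fixed compact subset of the open annulus between $\gamma_2(y_1)$ and $\gamma_3$. By \eqref{eq:boundary},
\[
 Z(t)=-\sum_j\frac{b_j}{2\pi i}\int_{\gamma_2(y_1)}\frac{Z_j(z)}{z-t}\,dz+O(M).
\]
Move the $j$-th contour to $\gamma_2(y')$, where $|y'-y(j)|\le2/k$ and $|y'-y|\ge1/k$. On the new contour $|Z_j|\le CM_j$ and $|z-t|\ge1/(Ck)$. If $t=t_3(iy)$, no pole is crossed. If $t=t_2(iy)$, the pole is crossed when $y'<y$, and it then contributes $b_jZ_j(t)$. By \eqref{eq:short},
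\[
 Z(t_3(iy))=O(k^{3/2}M),\qquad Z(t_2(iy))=\sideset{}{'}\sum_jb_jZ_j(t_2(iy))+O(k^{3/2}M),
\]
where the last sum runs over some of the $j$.

We multiply by $y^k\Phi(iy)=e^{-kG(iy)}$ and use \eqref{eq:Z}. With $\delta=G(iy_2)-G(iy_1)>0$, the error terms become $O(k^{3/2}e^{-\delta k}(A+1))$. On the imaginary axis we have $\theta_S^+\le\theta_S-\sum'b_jq^j$. Hence \eqref{eq:EisOdd} gives
\[
 y^k(\theta_L(iy)-1)=1+o(A+1),\qquad y^k\theta_S^+(iy)\le C+o(A+1),
\]
uniformly for $1\le y\le y_2$. It follows that $A$ is bounded, and then that $y_2^k(\theta_L(iy_2)-1)\to1$. But by \eqref{eq:decay} this quantity is at most $\lambda(y_2/y_0)^kA$, which tends to $0$. This contradiction proves the theorem.
\end{proof}

\begin{rmk}
When $8$ divides $n$, the form $f$ of Theorem~\ref{thm:lower} can be substituted for both $\theta_L$ and $\theta_S$ in \eqref{eq:shadow}, as for an even lattice. So adding the positivity and integrality of the shadow series to the constraints cannot bring the constant in Theorem~\ref{thm:lattice} below $\alpha_*>0.0833087$.
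\end{rmk}

\end{document}
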